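\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath,enumerate}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bK}{\mathsf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\QM}{\operatorname{QM}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\vir}{\mathrm{vir}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
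\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hypertoric 3d Mirror Symmetry and the $q$-Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov and Zhou showed that the $K$-theoretic vertex functions of a smooth hypertoric variety and of its 3d mirror differ by the matrix of elliptic stable envelopes. We give a direct proof, which needs neither the $q$-difference systems nor the pole subtraction theorem of Aganagic--Okounkov. The mirror vertex function is a sum over the lattice points of a hyperplane arrangement. On each chamber the $q$-binomial theorem turns it into geometric series, and collecting these at the vertices of the arrangement gives the theorem. The computation also supplies a power of $\hbar^{1/2}$ that is missing from the original normalization.
\end{abstract}

\maketitle
\setlength{\parskip}{1ex}
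\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

A 3d $\cN=4$ gauge theory has a Higgs branch and a Coulomb branch, and 3d mirror symmetry \cite{IS} predicts pairs of theories in which the two trade places. When the gauge groups are tori, the Higgs branches of such a pair are hypertoric varieties $X$ and $X'$, attached to a sublattice $\Lambda\subset\ZZ^n$ and to its orthogonal complement $\Lambda'$. Kapustin--Strassler \cite{KS} explained this duality as a Fourier transform built from the case of one hypermultiplet. One may therefore hope to prove its enumerative consequences one coordinate of $\ZZ^n$ at a time. We do this for vertex functions.

\subsection{Vertex functions and pole subtraction}

Okounkov's \emph{vertex function} $V(q,z,a)$ \cite{Oko} counts quasimaps from $\PP^1$ to $X$ in equivariant $K$-theory. It is a power series in the K\"ahler parameters $z$, with infinitely many poles in the equivariant parameters $a$. Aganagic--Okounkov \cite[Theorem 5]{AO} proved that elliptic stable envelopes remove these poles near a limit point of the equivariant torus. They conjectured that the outcome is the vertex function of the mirror.

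For hypertoric varieties, the conjecture is the main theorem of Smirnov--Zhou \cite[Theorem 6.7]{SZ}. They derive two systems of $q$-difference equations from an integral presentation and match them across the mirror (on this duality see also \cite{Oko2}). They then identify the two solutions by means of a uniqueness theorem, asymptotics along $q$-geometric progressions, and the pole subtraction theorem. The conjecture has since been proved for cotangent bundles of full flag varieties \cite{Din} and for finite type $A$ bow varieties \cite{BoD}, again through difference equations. Physical accounts in terms of boundary conditions appear in \cite{Oka,BZ,CZZ}. We know of no proof other than that of \cite{SZ} which covers all smooth hypertoric varieties.

\subsection{The hypertoric mirror theorem}

Let $X$ be a smooth hypertoric variety with stability condition $\theta$ and a generic cocharacter $\sigma$, and let $X'$ be its mirror. Fixed points $\bq\in X^\TT$ correspond to fixed points $\bq'\in (X')^{\TT'}$. We prove the following.

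\begin{Theorem}[Theorem \ref{main}]
Identify the parameters of $X$ and $X'$ by $a'_i=z_{\sharp,i}^{-1}$, $z'_{\sharp,i}=a_i$ and $\hbar'=q/\hbar$. Let $V'$ be the vertex function of $X'$ for the opposite polarization, and let $\fP$ be the normalized matrix \eqref{P} of elliptic stable envelopes of $X$. Then
$$
V'|_{\bq'}=\sum_{\bp\in X^\TT}\fP_{\bq,\bp}\,V|_\bp\qquad\text{for all }\bq\in X^\TT.
$$
\end{Theorem}

Here $z_\sharp$ and $z'_\sharp$ are rescaled K\"ahler parameters. Our $\fP$ is the matrix printed in \cite{SZ} conjugated by a diagonal matrix of powers of $\hbar^{1/2}$. Remark \ref{norm} shows that this correction is necessary.

We deduce the theorem from a more general identity, which involves neither $\sigma$ nor $\bq$. In it the Chern roots of $X'$ are replaced by free variables $y_i^{-1}$.

\begin{Theorem}[Theorem \ref{bilateral}]
In an explicit domain of convergence,
$$
\sum_{m\in\Lambda'}a^{-m}\prod_{i=1}^n\frac{(y_i)_{m_i}}{(\hbar y_i)_{m_i}}
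=\sum_{\bp\in X^\TT}C_\bp(y)\cdot\big(V|_\bp\big)_{z_\sharp=y},
$$
where $C_\bp(y)$ is the infinite product \eqref{C}.
\end{Theorem}

The hyperplane arrangement of $X$ lies in $\Lambda'\otimes\RR$ and cuts the sum on the left into chambers. On either side of the $i$-th hyperplane, the $q$-binomial theorem writes the $i$-th factor as a sum of exponentials in $m_i$. The sum of an exponential over a chamber has one term for each vertex of that chamber. The terms belonging to a vertex $\bp$ then add up to $C_\bp\cdot V|_\bp$.

Beyond the standard descriptions of the objects in the statement, the argument uses only the $q$-binomial theorem, the residue theorem in one variable, and the identity theorem.

\subsection{Sources of the method}

Expanding by the $q$-binomial theorem and interchanging the sums is the classical proof of Heine's transformation \cite[\S1.4]{GR}. Lemma \ref{one} is a form of Ramanujan's ${}_1\psi_1$ summation \cite[\S5.2]{GR}, which has been used to match indices of the simplest mirror pairs \cite{KSV,Oka}. Bilateral sums like the one above occur in physics as Dirichlet half-indices \cite{DGP,Oka}. Lemma \ref{brion} is a case of Brion's formula \cite{Bri}. Our proof of it combines the Heaviside functions of Varchenko--Gelfand \cite{VG} with Lawrence's principle \cite{Law} that polyhedra containing a line contribute nothing. Both lemmas are proved in full below. The closest relative of Theorem \ref{bilateral} known to us is the $q$-analogue of Brion's formula for a single polytope, due to Anderson--Shah \cite{AS}.

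\subsection{Structure of the paper}

Section 2 fixes notation for hypertoric varieties and their mirrors. Section 3 writes out the vertex functions and stable envelopes and settles convergence. Section 4 contains the main computation, and Section 5 specializes it to the fixed points of $X'$.

\section{Hypertoric varieties and their mirrors}

\subsection{Lattices and hyperplane arrangement}

We follow the conventions of \cite{SZ}; see \cite{BD,HP} for the geometry. Start from an exact sequence
$$
0\longrightarrow\ZZ^k\xrightarrow{\ \iota\ }\ZZ^n\xrightarrow{\ \beta\ }\ZZ^d\longrightarrow0,
$$
and put $\Lambda:=\iota(\ZZ^k)$ and $\Lambda':=\Lambda^\perp\subset\ZZ^n$. Let $\bK\subset(\CC^*)^n$ be the torus with cocharacter lattice $\Lambda$, and let $\mu$ be its moment map on $T^*\CC^n$. The hypertoric variety is $X:=\mu^{-1}(0)/\!/_\theta\bK$. We lift the character $\theta$ of $\bK$ and the cocharacter $\sigma$ of $(\CC^*)^n/\bK$ to $\ZZ^n$, and keep the same letters for the lifts.

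Points of $(\CC^*)^n$ are multiplied coordinatewise. For such a point $x$ and $m\in\ZZ^n$, we write $x^m:=\prod_ix_i^{m_i}$. For the scalar $q$, we write $q^m:=(q^{m_1},\dots,q^{m_n})$.

A \emph{vertex} is a subset $\bp\subset\{1,\dots,n\}$ of size $d$ such that the vectors $\beta(e_i)$, $i\in\bp$, are independent. Its complement is denoted by $\cA_\bp$. A \emph{circuit} is a nonzero vector of minimal support in $\Lambda$, and a \emph{cocircuit} is such a vector in $\Lambda'$. Smoothness of $X$ and genericity of $\sigma$ amount to the following conditions.
\begin{enumerate}[1)]
\item For every vertex $\bp$, the vectors $\beta(e_i)$, $i\in\bp$, form a basis of $\ZZ^d$.
\item No circuit is orthogonal to $\theta$, and no cocircuit is orthogonal to $\sigma$.
\end{enumerate}
By 1), the coordinate projections $\Lambda'\to\ZZ^\bp$ and $\Lambda\to\ZZ^{\cA_\bp}$ are isomorphisms. The standard bases pull back to cocircuits $\alpha_i(\bp)$, $i\in\bp$, and circuits $\gamma_j(\bp)$, $j\in\cA_\bp$. By 2), we obtain splittings
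$$
\bp^\pm:=\{i\in\bp\mid\pm\langle\sigma,\alpha_i(\bp)\rangle>0\},\qquad
\cA_\bp^\pm:=\{j\in\cA_\bp\mid\pm\langle\theta,\gamma_j(\bp)\rangle>0\}.
$$

The hyperplane arrangement of $X$ consists of the zero sets of the affine functions
$$
\ell_i(m):=m_i+\theta_i,\qquad m\in\Lambda'_\RR:=\Lambda'\otimes\RR.
$$
The hyperplanes indexed by $\bp$ meet at the lattice point $v_\bp:=-\sum_{i\in\bp}\theta_i\alpha_i(\bp)$. For $j\notin\bp$ we have $\ell_j(v_\bp)=\langle v_\bp+\theta,\gamma_j(\bp)\rangle=\langle\theta,\gamma_j(\bp)\rangle$. Hence
\begin{equation}\label{signs}
\pm\ell_j(v_\bp)>0\qquad\text{for }j\in\cA_\bp^\pm.
\end{equation}

\subsection{Fixed points}

The torus $\TT:=(\CC^*)^n\times\CC^*_\hbar$, with coordinates $(a,\hbar)$, acts on $X$. The $i$-th base and fiber coordinates of $T^*\CC^n$ are sections of line bundles $L_i$ and $\hbar^{-1}L_i^{-1}$. We write $x_i$ for the class of $L_i$.

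The fixed points are indexed by the vertices. At $\bp$, the nonzero coordinates are the base coordinates indexed by $\cA_\bp^+$ and the fiber coordinates indexed by $\cA_\bp^-$. Thus the point $x|_\bp\in(\CC^*)^n$ is determined by
\begin{equation}\label{restr}
x_j|_\bp=1\quad(j\in\cA_\bp^+),\qquad x_j|_\bp=\hbar^{-1}\quad(j\in\cA_\bp^-),\qquad (x|_\bp)^m=a^m\quad(m\in\Lambda').
\end{equation}
In particular, $x_i|_\bp\in a^{\alpha_i(\bp)}\hbar^\ZZ$ for $i\in\bp$.

\subsection{The mirror}

The mirror $X'$ is obtained by exchanging $\Lambda$ with $\Lambda'$ and taking $\theta'=-\sigma$, $\sigma'=-\theta$. Its data carry a prime. The vertices of $X'$ are the complements $\bq':=\cA_\bq$ of the vertices of $X$. The two bases above exchange roles, so
\begin{equation}\label{dual}
\cA_{\bq'}^\pm=\bq^\mp,\qquad(\bq')^\pm=\cA_\bq^\mp.
\end{equation}

\section{Vertex functions and elliptic stable envelopes}

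\subsection{Localization}

Fix $q$ with $0<|q|<1$. For $D\in\ZZ$, set
$$
\phi(x):=\prod_{l\geq0}(1-q^lx),\qquad(x)_D:=\frac{\phi(x)}{\phi(q^Dx)},\qquad[x]_D:=\frac{(\hbar x)_D}{(qx)_D},
$$
and define $[x]'_D$ in the same way with $\hbar'$ in place of $\hbar$. An expression such as $q/\hbar x$ means $q/(\hbar x)$. Reversing each linear factor gives
\begin{equation}\label{reflect}
\frac{(u)_D}{(v)_D}=\Big(\frac uv\Big)^D\,\frac{(q/v)_{-D}}{(q/u)_{-D}}.
\end{equation}

For $D\in\Lambda$, let $\QM_D$ be the moduli space of maps $f:\PP^1\to[\mu^{-1}(0)/\bK]$ with $f(\infty)\in X$ and $\deg f^*L_i=D_i$. The vertex function \cite{Oko} for a polarization $T^{1/2}$ is
$$
V:=\sum_Dz^D\ev_{\infty,*}\big(\QM_D,\widehat\cO_\vir\big),\qquad
\widehat\cO_\vir:=\cO_\vir\otimes\Big(K_\vir\frac{\det f^*T^{1/2}|_\infty}{\det f^*T^{1/2}|_0}\Big)^{1/2}.
$$
The pushforward is defined by localization for the torus acting on $T_0\PP^1$ with weight $q$. As in \cite{SZ}, we scale $V$ to have constant term $1$, and we use the following polarizations and rescaled K\"ahler parameters:
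\begin{align*}
T^{1/2}_X&=\sum_ix_i-k, & z_{\sharp,i}&:=-\hbar^{-1/2}z_i,\\
T^{1/2}_{X'}&=\sum_i(\hbar'x'_i)^{-1}-d\,(\hbar')^{-1}, & z'_{\sharp,i}&:=-(\hbar')^{1/2}z'_i.
\end{align*}
The second is the \emph{opposite} polarization. Let $\Eff_\bp\subset\Lambda\otimes\RR$ be the cone on which $\pm D_j\geq0$ for $j\in\cA_\bp^\pm$. Since $D=\sum_{j\notin\bp}D_j\gamma_j(\bp)$, we have $\langle\theta,D\rangle\geq0$ on this cone.

\begin{Proposition}\label{vertex}
The restrictions of the vertex functions to fixed points are
$$
V|_\bp=\sum_{D\in\Lambda\cap\Eff_\bp}z_\sharp^D\prod_{i=1}^n\big[x_i|_\bp\big]_{D_i},\qquad
V'|_{\bq'}=\sum_{D\in\Lambda'\cap\Eff_{\bq'}}\ \prod_{i=1}^n\Big(\frac{qz'_{\sharp,i}}{\hbar'}\Big)^{D_i}\big[x'_i|_{\bq'}\big]'_{D_i}.
$$
\end{Proposition}

\begin{proof}
This is the usual localization computation. A fixed quasimap with $f(\infty)=\bp$ has as nonzero sections only the $k$ coordinates that are nonzero at $\bp$, and these vanish at most at $0$. So there is exactly one for each $D\in\Lambda\cap\Eff_\bp$. Writing $x=x|_\bp$, the character of $H^\bullet(f^*L_i)$ is $x_i(1-q^{1+D_i})/(1-q)$. The terms coming from $\bK$ and $\mu$ do not depend on $D$, so
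$$
T_\vir-T_\bp X=\sum_{i=1}^n\Big(x_i\frac{q-q^{1+D_i}}{1-q}+\frac1{\hbar x_i}\,\frac{q-q^{1-D_i}}{1-q}\Big).
$$
A weight $\chi$ contributes $(\chi^{1/2}-\chi^{-1/2})^{-1}$ to the localization of $\cO_\vir\otimes K_\vir^{1/2}$. The $i$-th summand therefore contributes $(-q^{1/2}\hbar^{-1/2})^{D_i}[x_i]_{D_i}$. The polarization multiplies this by $q^{-D_i/2}$. On $X'$, the opposite polarization gives $q^{D_i/2}$ instead.
\end{proof}

From now on the parameters of $X'$ are expressed through those of $X$ by the identification called $\kappa_{\mathrm{vtx}}$ in \cite{SZ}:
\begin{equation}\label{kappa}
a'_i=z_{\sharp,i}^{-1},\qquad z'_{\sharp,i}=a_i,\qquad\hbar'=q/\hbar.
\end{equation}
In particular, $qz'_{\sharp,i}/\hbar'=\hbar a_i$.

\subsection{Convergence}

The series $V$ and $V'$ are expansions in different variables, so they must be compared as functions.

\begin{Lemma}\label{conv}
Let $\Gamma\subset\RR^n$ be a closed cone. After multiplication by $\prod_i\phi(qx_i)\phi(q/\hbar x_i)$, the series $\sum_{D\in\Gamma\cap\ZZ^n}y^D\prod_i[x_i]_{D_i}$ converges absolutely to a holomorphic function of $(x,y,\hbar)$ on the open set where
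\begin{equation}\label{dom}
\prod_{D_i>0}|y_i|^{D_i}\prod_{D_i<0}|\hbar y_i/q|^{D_i}<1\qquad\text{for all }D\in\Gamma\setminus\{0\}.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{reflect},
\begin{equation}\label{bound}
\phi(qx)\phi(q/\hbar x)\,[x]_D=
\begin{cases}
(\hbar x)_D\,\phi(q^{1+D}x)\,\phi(q/\hbar x),&D\geq0,\\
(\hbar/q)^D\,(1/x)_{-D}\,\phi(qx)\,\phi(q^{1-D}/\hbar x),&D\leq0.
\end{cases}
\end{equation}
Apart from $(\hbar/q)^D$, the factors on the right are holomorphic and locally bounded, uniformly in $D$. So the terms of the series are locally bounded by a constant times the left side of \eqref{dom}. The logarithm of that expression is continuous and positively homogeneous in $D$. By compactness of the unit sphere, \eqref{dom} is an open condition and forces locally uniform exponential decay.
\end{proof}

For the series of $X'$, we replace $(y_i,\hbar)$ by $(\hbar a_i,\hbar')$, and the condition becomes
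\begin{equation}\label{dom'}
\prod_{D_i>0}|\hbar a_i|^{D_i}\prod_{D_i<0}|a_i|^{D_i}<1\qquad\text{for all }D\in\Gamma\setminus\{0\}.
\end{equation}
Let $\Omega_\hbar$ be the set of $y$ satisfying \eqref{dom} for all the cones $\Eff_\bp$. Let $\cD$ be the set of $(z_\sharp,a,\hbar)$ such that $z_\sharp\in\Omega_\hbar$ and \eqref{dom'} holds for all the cones $\Eff_{\bq'}$. Both sets are open. They are also \emph{connected}, being defined by convex conditions on the logarithms of the absolute values.

All $V|_\bp$ and $V'|_{\bq'}$ are meromorphic on $\cD$. For every $\hbar\in\CC^*$, the set $\cD$ contains all points at which the expansion variables of these power series are small enough.

\subsection{Stable envelopes}

Put
$$
\vartheta_0(x):=\phi(qx)\phi(1/x),\qquad\vartheta(x):=x^{1/2}\vartheta_0(x).
$$
Then $\vartheta_0(qx)=-(qx)^{-1}\vartheta_0(x)$ and $\vartheta(1/x)=-\vartheta(x)$. Square roots of monomials are formed multiplicatively from fixed square roots of the parameters.

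The elliptic stable envelope of a fixed point $\bq$ of a hypertoric variety is an explicit product of theta functions \cite[\S4]{AO}. With the normalization of \cite[\S\S3.3, 6.5]{SZ}, and with K\"ahler parameter $z_\sharp^{-1}$, it is
\begin{equation}\label{stab}
\Stab^\sharp_\sigma(\bq)=\prod_{i\in\bq}\vartheta(x_iw_i)\prod_{j\notin\bq}\frac{\vartheta(x_jw_j)}{\vartheta(x_j|_\bq\,w_j)},
\end{equation}
where $w\in(\CC^*)^n$ is determined by
\begin{equation}\label{w}
w_i=\hbar\quad(i\in\bq^+),\qquad w_i=1\quad(i\in\bq^-),\qquad w^D=z_\sharp^{-D}\quad(D\in\Lambda).
\end{equation}
The first product in \eqref{stab} provides the required support and restriction to $\bq$. The second equals $1$ at $\bq$ and fixes the quasi-periods. We use no general property of stable envelopes, so \eqref{stab} may be taken as a definition.

\section{Summation over the hyperplane arrangement}

\subsection{A bilateral series}

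Throughout this section we assume that
\begin{equation}\label{window}
|q|<|\hbar|<1,\qquad 1<|a_i|<|\hbar|^{-1}\quad(1\leq i\leq n),\qquad a^{\alpha_i(\bp)}\notin q^\ZZ\hbar^\ZZ\quad(\text{all }\bp,\ i\in\bp).
\end{equation}
For $y\in(\CC^*)^n$, consider
\begin{equation}\label{F}
F(y):=\sum_{m\in\Lambda'}a^{-m}\prod_{i=1}^n\frac{(y_i)_{m_i}}{(\hbar y_i)_{m_i}}
=\sum_{D\in\Lambda'}\ \prod_{i=1}^n(\hbar a_i)^{D_i}\,[1/y_i]'_{D_i}.
\end{equation}
The two forms agree by \eqref{reflect}, with $D=-m$. Under \eqref{window}, condition \eqref{dom'} holds for $\Gamma=\RR^n$. So $F(y)\prod_i\phi(\hbar y_i)\phi(q/y_i)$ is holomorphic on $(\CC^*)^n$.

Define two functions of scalar arguments,
$$
\rho(x,y):=\frac{\vartheta_0(x/y)}{\phi(\hbar y)\phi(q/y)},\qquad
\psi(x,y):=\rho(x,y)\,\frac{\phi(q)\phi(\hbar)}{\phi(1/x)\phi(\hbar x)},
$$
and for each vertex put
\begin{equation}\label{C}
C_\bp(y):=\prod_{j\notin\bp}\rho(x_j|_\bp,y_j)\prod_{i\in\bp}\psi(x_i|_\bp,y_i).
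\end{equation}
We write $V_\bp(y)$ for the series $V|_\bp$ at $z_\sharp=y$.

\begin{Theorem}\label{bilateral}
If $y\in\Omega_\hbar$ and $\phi(\hbar y_i)\phi(q/y_i)\neq0$ for all $i$, then
$$
F(y)=\sum_\bp C_\bp(y)\,V_\bp(y).
$$
\end{Theorem}

The proof needs one lemma about a single hyperplane and one about a single chamber.

\subsection{One hyperplane}

In this subsection $x$ and $y$ are scalars. The definitions give
\begin{equation}\label{rho}
\rho(1,y)=\frac{\phi(y)}{\phi(\hbar y)},\qquad\rho(\hbar^{-1},y)=\frac{\phi(q/\hbar y)}{\phi(q/y)}.
\end{equation}
They also give $\psi(qx,y)=y\frac{1-\hbar x}{1-qx}\psi(x,y)$, and hence
\begin{equation}\label{shift}
\psi(q^Dx,y)=y^D\,[x]_D\,\psi(x,y),\qquad D\in\ZZ.
\end{equation}
Put $u_+:=1$ and $u_-:=\hbar^{-1}$. As a function of $x$, $\psi$ has at most simple poles, located in
$$
U:=U^+\sqcup U^-,\qquad U^\pm:=\{q^Du_\pm\mid\pm D\geq0\}.
$$
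For $u=q^Du_\pm\in U^\pm$, set
\begin{equation}\label{r}
\epsilon(u):=\pm1,\qquad r(u,y):=y^D\,[u_\pm]_D\,\rho(u_\pm,y).
\end{equation}

\begin{Lemma}\label{one}
Let $t\in\ZZ$ and $|q/\hbar|<|q^{-t}y|<1$.
\begin{enumerate}[1)]
\item For every integer $m$ with $\pm(m+t)\geq0$, there is an absolutely convergent expansion
$$
\frac{(y)_m}{(\hbar y)_m}=\sum_{u\in U^\pm}r(u,y)\,u^m.
$$
In particular, $\sum_{u\in U}|r(u,y)u^{-t}|<\infty$.
\item For every $x\in\CC^*\setminus U$,
$$
\psi(x,y)=\sum_{u\in U}\epsilon(u)\,r(u,y)\,\frac{(u/x)^{-t}}{1-u/x}.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
The hypothesis implies $y,\hbar y\notin q^\ZZ$, so all terms are defined.

1) By \eqref{reflect} and \eqref{rho},
$$
\frac{(y)_m}{(\hbar y)_m}=u_\pm^m\,\rho(u_\pm,y)\,\frac{\phi(\hbar s_\pm)}{\phi(s_\pm)},\qquad s_+:=q^my,\quad s_-:=\frac{q^{1-m}}{\hbar y}.
$$
If $\pm(m+t)\geq0$, then $|s_\pm|<1$. Now apply the $q$-binomial theorem \cite[(1.3.2)]{GR},
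$$
\frac{\phi(\hbar s)}{\phi(s)}=\sum_{l\geq0}\frac{(\hbar)_l}{(q)_l}s^l,\qquad|s|<1,
$$
and note that $[u_+]_l=(\hbar)_l/(q)_l$ and $[u_-]_{-l}=(q/\hbar)^l(\hbar)_l/(q)_l$. Both signs are allowed at $m=-t$, which gives the last assertion.

2) As $s\to u\in U$, we have $(1-u/s)\psi(s,y)\to\epsilon(u)r(u,y)$. For $u=u_\pm$ this is read off from the definition of $\psi$, and \eqref{shift} gives the other cases. Let $g(s):=s^{-t}\psi(s,y)$. The form
$$
\frac{g(s)}{1-s/x}\,\frac{ds}s
$$
has residue $\epsilon(u)r(u,y)u^{-t}/(1-u/x)$ at $u\in U$, residue $-g(x)$ at $x$, and no other poles in $\CC^*$.

By \eqref{shift}, $g(q^Ds)=(q^{-t}y)^D[s]_D\,g(s)$. On the circle $|s|=|\hbar|^{-1/2}$, the function $g$ is bounded and $\phi(qs)\phi(q/\hbar s)\neq0$. So \eqref{bound} and the hypothesis on $y$ show that $g(q^Ds)\to0$ uniformly on this circle, both as $D\to+\infty$ and as $D\to-\infty$. The residue theorem on the annuli bounded by $|s|=|q|^{\pm D}|\hbar|^{-1/2}$ now shows that the residues add up to zero.
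\end{proof}

\subsection{One chamber}

For $\epsilon\in\{\pm1\}^n$, let
$$
\Delta_\epsilon:=\{m\in\Lambda'_\RR\mid\ell_i(m)\geq0\text{ if }\epsilon_i=1,\ \ \ell_i(m)<0\text{ if }\epsilon_i=-1\}.
$$
These sets, some of which may be empty, partition $\Lambda'_\RR$. We write $\bp\prec\epsilon$ if $\epsilon_j=\pm1$ for all $j\in\cA_\bp^\pm$. By \eqref{signs}, this means that $v_\bp$ lies in the closure of $\Delta_\epsilon$.

\begin{Lemma}\label{brion}
Let $s\in(\CC^*)^n$ satisfy $|s_i|^{\epsilon_i}<1$ for all $i$, and $s^{\alpha_i(\bp)}\neq1$ for all $\bp$ and $i\in\bp$. Then
$$
\sum_{m\in\Lambda'\cap\Delta_\epsilon}s^m=\sum_{\bp\prec\epsilon}s^{v_\bp}\prod_{i\in\bp}\frac{\epsilon_i}{1-s^{\alpha_i(\bp)}}.
$$
\end{Lemma}

\begin{proof}
Let $h_i$ be the indicator function of $\{\ell_i\geq0\}\subset\Lambda'_\RR$. Let $\cR$ be the algebra of functions generated by the $h_i$, and put $h_I:=\prod_{i\in I}h_i$.

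We claim that $\cR$ is spanned by the $h_I$ with $I$ contained in a vertex. Any other $I$ contains the support of a circuit $D$, and we may choose its sign so that $\sum_iD_i\ell_i=\langle\theta,D\rangle<0$. Then
$$
\prod_{D_i>0}h_i\prod_{D_i<0}(1-h_i)=0.
$$
Multiplying by the remaining $h_i$, $i\in I$, expresses $h_I$ through shorter products. The claim follows by induction.

For $f\in\cR$, let $f_\bp(m):=\lim_{\delta\to0^+}f(v_\bp+\delta(m-v_\bp))$. The map $f\mapsto f_\bp$ is an algebra endomorphism of $\cR$. It fixes $h_i$ for $i\in\bp$, and sends $h_j$ to $1$ for $j\in\cA_\bp^+$ and to $0$ for $j\in\cA_\bp^-$. Treat $s$ as a formal variable for the moment, and put
$$
Q:=\prod_\bp\prod_{i\in\bp}\big(1-s^{\alpha_i(\bp)}\big),\qquad S(f):=Q\cdot\sum_{m\in\Lambda'}f(m)s^m.
$$
If $I\subsetneq\bp$, then $h_I$ is invariant under translation by $\alpha_i(\bp)$ for $i\in\bp\setminus I$, so $S(h_I)=0$. It follows that
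\begin{equation}\label{local}
S(f)=\sum_\bp S(f_\bp)\qquad\text{for all }f\in\cR.
\end{equation}
Indeed, it suffices to take $f=h_I$ with $I$ contained in a vertex. Each $f_\bp$ is then $0$ or $h_{I\cap\bp}$. If $|I|<d$, both sides vanish. If $|I|=d$, only the term $\bp=I$ survives, and it equals $S(f)$.

Apply \eqref{local} to the indicator function $f$ of $\Delta_\epsilon$. Here $f_\bp=0$ unless $\bp\prec\epsilon$. In that case $f_\bp$ selects the points $v_\bp+\sum_{i\in\bp}l_i\alpha_i(\bp)$ with $l_i\geq0$ for $\epsilon_i=1$ and $l_i<0$ for $\epsilon_i=-1$. Since $(1-\xi)\sum_{l\geq0}\xi^l=1$ and $(1-\xi)\sum_{l<0}\xi^l=-1$, equation \eqref{local} is the asserted identity multiplied by $Q$. At the given point $s$ the sum over $\Lambda'\cap\Delta_\epsilon$ converges absolutely and $Q\neq0$, so we may evaluate and divide.
\end{proof}

\subsection{Collecting the terms at a vertex}

\begin{proof}[Proof of Theorem \ref{bilateral}]
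After multiplication by $\prod_i\phi(\hbar y_i)\phi(q/y_i)$, both sides are holomorphic on the connected set $\Omega_\hbar$. We may therefore assume that
$$
|q/\hbar|<|q^{-\theta_i}y_i|<1,\qquad1\leq i\leq n.
$$
This nonempty open set lies in $\Omega_\hbar$, because there the left side of \eqref{dom} is less than $|q|^{\langle\theta,D\rangle}\leq1$ for nonzero $D\in\Eff_\bp$.

For $u\in U^n$, write $r(u):=\prod_ir(u_i,y_i)$ and $\epsilon(u):=(\epsilon(u_i))_i$. On each $\Delta_\epsilon$, expand the $i$-th factor of the first series in \eqref{F} by Lemma \ref{one} 1), with $t=\theta_i$ and sign $\epsilon_i$. Then apply Lemma \ref{brion} with $s=u/a$, whose hypotheses hold by \eqref{window}. We get
\begin{align}
F(y)&=\sum_{u\in U^n}r(u)\sum_{m\in\Lambda'\cap\Delta_{\epsilon(u)}}(u/a)^m\notag\\
&=\sum_\bp\ \sum_{u:\ \bp\prec\epsilon(u)}r(u)\,(u/a)^{v_\bp}\prod_{i\in\bp}\frac{\epsilon(u_i)}{1-(u/a)^{\alpha_i(\bp)}}.\label{sum}
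\end{align}

Both multiple sums converge absolutely, which justifies all rearrangements. To see this, put $\lambda:=\max_i\max(|a_i|^{-1},|\hbar a_i|)<1$. Whenever $\epsilon(u_i)\ell_i(m)\geq0$ for all $i$, we have
$$
|r(u)(u/a)^m|\leq\lambda^{\sum_i|\ell_i(m)|}\,|r(u)(u/a)^{-\theta}|,
$$
and the right side is summable over $(m,u)\in\Lambda'\times U^n$ by Lemma \ref{one} 1). This applies to $m\in\Delta_{\epsilon(u)}$, and to $m=v_\bp$ when $\bp\prec\epsilon(u)$. The denominators in \eqref{sum} are bounded away from $0$, since the numbers $(u/a)^{\alpha_i(\bp)}$ lie in finitely many cosets of $q^\ZZ$, none of which contains $1$.

Now fix $\bp$. The condition $\bp\prec\epsilon(u)$ leaves the coordinates $u_i$, $i\in\bp$, free. For the other coordinates it says that
$$
u_j=q^{D_j}x_j|_\bp\quad(j\notin\bp)\qquad\text{for a unique }D\in\Lambda\cap\Eff_\bp.
$$
Fix this $D$ as well, and put $\xi:=q^Dx|_\bp\in(\CC^*)^n$. For $m\in\Lambda'$ we have $a^m=\xi^m$ by \eqref{restr}, and so $(u/a)^m=\prod_{i\in\bp}(u_i/\xi_i)^{m_i}$. In particular,
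$$
(u/a)^{v_\bp}=\prod_{i\in\bp}(u_i/\xi_i)^{-\theta_i},\qquad(u/a)^{\alpha_i(\bp)}=u_i/\xi_i.
$$
The sum over the free coordinates in \eqref{sum} therefore factors. By Lemma \ref{one} 2), followed by \eqref{r} and \eqref{shift}, it equals
$$
\prod_{j\notin\bp}r(\xi_j,y_j)\prod_{i\in\bp}\psi(\xi_i,y_i)=C_\bp(y)\cdot y^D\prod_{i=1}^n\big[x_i|_\bp\big]_{D_i}.
$$
Summing over $D$ gives $C_\bp(y)V_\bp(y)$.
\end{proof}

\section{3d mirror symmetry for vertex functions}

\subsection{The transition matrix}

For fixed points $\bq,\bp\in X^\TT$, define
\begin{equation}\label{P}
\fP_{\bq,\bp}:=\hbar^{\frac12(|\cA_\bp^-|-|\cA_\bq^-|)}\cdot
\frac{\Stab^\sharp_\sigma(\bq)|_\bp}{\Theta_\bp}\cdot\frac{\Phi_\bp}{\Phi'_{\bq'}}\cdot\prod_{i\in\bq^+}\big(-\hbar^{1/2}x_i|_\bq\big).
\end{equation}
Here, with $x=x|_\bp$ and $x'=x'|_{\bq'}$,
$$
\Theta_\bp:=\prod_{i\in\bp}\vartheta(x_i),\qquad
\Phi_\bp:=\prod_{i\in\bp}\frac{\phi(qx_i)}{\phi(\hbar x_i)},\qquad
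\Phi'_{\bq'}:=\prod_{j\in(\bq')^-}\frac{\phi(q/\hbar'x'_j)}{\phi(1/x'_j)}\prod_{j\in(\bq')^+}\frac{\phi(qx'_j)}{\phi(\hbar'x'_j)}.
$$
In \cite{SZ} these three products are written $\Theta(T_X^{1/2}|_\bp)$, $\Phi((q-\hbar)T_X^{1/2}|_\bp)$ and $\kappa_{\mathrm{vtx}}(\Phi((q-\hbar)\mathsf{Pol}'_{\bq'}|_{\bq'}))$. Apart from its first factor, \eqref{P} is the matrix of \cite[\S6.5]{SZ}.

\begin{Theorem}\label{main}
With the parameters identified by \eqref{kappa}, for every $\bq\in X^\TT$ we have
\begin{equation}\label{mirror}
V'|_{\bq'}=\sum_{\bp\in X^\TT}\fP_{\bq,\bp}\,V|_\bp
\end{equation}
as meromorphic functions on $\cD$, and hence for any meromorphic continuation. Thus the components of $\fP\cdot V$ are the fixed point restrictions of one global class on $X'$, namely its vertex function for the opposite polarization.
\end{Theorem}

\subsection{Specialization to a fixed point of the mirror}

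Fix $\bq$ and take $y:=(x'|_{\bq'})^{-1}$. By \eqref{restr} for $X'$, together with \eqref{dual} and \eqref{kappa}, this point is determined by
\begin{equation}\label{y}
y_i=q/\hbar\quad(i\in\bq^+),\qquad y_i=1\quad(i\in\bq^-),\qquad y^D=z_\sharp^D\quad(D\in\Lambda).
\end{equation}
For $i\in\bq$ we have $\phi(\hbar y_i)\phi(q/y_i)=\phi(q)\phi(\hbar)$. For $j\notin\bq$ the coordinate $y_j$ is a nonconstant monomial in $z_\sharp$. So $C_\bp(y)$ is a well-defined meromorphic function of $(z_\sharp,a,\hbar)$.

\begin{Lemma}\label{match}
For this $y$, we have $C_\bp(y)=\fP_{\bq,\bp}$ for all $\bp$.
\end{Lemma}

\begin{proof}
We first show that the two vectors, indexed by $\bp$, are proportional. Write $x=x|_\bp$. Up to nonzero factors independent of $\bp$, the functions $C_\bp(y)$ and $\fP_{\bq,\bp}$ are respectively
$$
\frac{\prod_{i=1}^n\vartheta_0(x_i/y_i)}{\prod_{i\in\bp}\phi(1/x_i)\phi(\hbar x_i)}
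\qquad\text{and}\qquad
\Big(\hbar^{\frac12|\cA_\bp^-|}\prod_{j\notin\bp}x_j^{1/2}\Big)\frac{\prod_{i=1}^n\vartheta_0(x_iw_i)}{\prod_{i\in\bp}\phi(1/x_i)\phi(\hbar x_i)}.
$$
The factor in parentheses is $1$ by \eqref{restr}. Comparing \eqref{w} with \eqref{y} gives $w=q^\nu/y$, where $\nu:=\sum_{i\in\bq^+}\alpha_i(\bq)\in\Lambda'$. By quasi-periodicity of $\vartheta_0$, the two numerators differ by $x^{-\nu}$ times a factor independent of $x$. Since $x^{-\nu}=a^{-\nu}$ does not depend on $\bp$, the vectors are proportional.

It remains to compare them at $\bp=\bq$, where they are nonzero. By \eqref{rho} and \eqref{dual},
$$
\prod_{j\notin\bq}\rho(x_j|_\bq,y_j)=\prod_{j\in\cA_\bq^+}\frac{\phi(y_j)}{\phi(\hbar y_j)}\prod_{j\in\cA_\bq^-}\frac{\phi(q/\hbar y_j)}{\phi(q/y_j)}=\frac1{\Phi'_{\bq'}}.
$$
The factors of $C_\bq(y)$ with $i\in\bq^-$ and $i\in\bq^+$ are, respectively,
$$
\psi(x_i,1)=\frac{\phi(qx_i)}{\phi(\hbar x_i)},\qquad
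\psi(x_i,q/\hbar)=\frac{\phi(q/\hbar x_i)}{\phi(1/x_i)}=-\hbar^{1/2}x_i\,\frac{\vartheta(\hbar x_i)}{\vartheta(x_i)}\,\frac{\phi(qx_i)}{\phi(\hbar x_i)}.
$$
As $\Stab^\sharp_\sigma(\bq)|_\bq/\Theta_\bq=\prod_{i\in\bq^+}\vartheta(\hbar x_i)/\vartheta(x_i)$, the product of all these factors is $\fP_{\bq,\bq}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{window}, let $z_\sharp\in\Omega_\hbar$ be generic, and take $y$ as in \eqref{y}. Since $y^D=z_\sharp^D$ for $D\in\Lambda$, we have $y\in\Omega_\hbar$ and $V_\bp(y)=V|_\bp$.

We also have $[1]'_l=0$ for $l<0$ and $[1/\hbar']'_l=0$ for $l>0$. So the second series in \eqref{F} is supported on $\Eff_{\bq'}$, and $F(y)=V'|_{\bq'}$ by Proposition \ref{vertex}.

Theorem \ref{bilateral} and Lemma \ref{match} now give \eqref{mirror} at these points, which are dense in a nonempty open subset of $\cD$. Both sides are meromorphic and $\cD$ is connected, so \eqref{mirror} holds on all of $\cD$. The last assertion follows because $V'$ is by definition a pushforward to $X'$.
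\end{proof}

\begin{Remark}\label{norm}
The first factor of \eqref{P} is absent from the arXiv version of \cite{SZ}. It equals $1$ on the diagonal, and it equals $1$ throughout when $|\cA_\bp^-|$ does not depend on $\bp$, as for the usual presentation of $T^*\PP^{n-1}$. It reflects the term $|\cA_\bp^-|(\hbar^{-1}-1)$ by which $T^{1/2}_X|_\bp$ differs from $\sum_{i\in\bp}x_i|_\bp$; the two are identified in \cite[Definition 5.5]{SZ}.

In general the factor cannot be dropped. Take $\Lambda=\ZZ(1,-1)$, $\theta=(1,0)$, $\sigma=(-1,0)$, and the vertices $\bq=\{2\}$, $\bp=\{1\}$. Then $|\cA_\bq^-|=0$ and $|\cA_\bp^-|=1$. With $b=\hbar a_1a_2$ and $\zeta=z_{\sharp,1}/z_{\sharp,2}$, the limit of \eqref{mirror} as $q\to0$ is the elementary identity
$$
\frac1{1-\hbar b}=\frac{1-\zeta}{(1-\hbar\zeta)(1-b)}+\frac{(1-\hbar)(\zeta-b)}{(1-\hbar\zeta)(1-b)(1-\hbar b)}.
$$
Omitting the factor would multiply the last term by $\hbar^{-1/2}$ and leave the other two unchanged.
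\end{Remark}

\end{document}
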